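\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Dd}{\mathscr{D}_{\mathrm{div}}}
\newcommand{\Ld}{\mathrm{L}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Oh}{\hat{\Omega}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ppsi}{\boldsymbol{\psi}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\title{Two variants of the Aubin-Lions Lemma\\ from Friedrichs' inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

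\begin{abstract}
Moussa established two extensions of the Aubin-Lions Lemma, one for degenerate parabolic equations and one for divergence-free vector fields on a moving domain. We give short proofs of both, based on Friedrichs' finite-rank inequality. On a moving domain we apply this inequality at each time separately and conclude by dominated convergence, so that no geometric constant needs to be uniform in time. As a by-product, the time/space domain may be any open set with bounded Lipschitz sections.
\end{abstract}

\section{Introduction}

\subsection{The Aubin-Lions Lemma and two of its variants}\label{subsec:lit}

The Aubin-Lions Lemma \cite{aubin,lions,simon} produces strong compactness from a bound on the space derivatives and a much weaker bound on the time derivative. The two main theorems of Moussa's paper \cite{moussa} cover situations outside its scope. In the first, only the gradient of a nonlinear function of the unknown is controlled. In the second, the domain moves and the time derivative can be tested only against divergence-free fields. Our aim is to prove both theorems by a simpler route. The relevant earlier work falls into three groups.

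\begin{itemize}
\item[(a)] \emph{Nonlinear bounds}\\
Abstract nonlinear versions of the lemma are due to Dubinski\u{\i} (see \cite{barrett}), Maitre \cite{maitre}, and Chen, J\"ungel and Liu \cite{chen}. The last two works rest on Simon's criterion on time translations. Moussa first proves a theorem on weak limits of products, through a commutator estimate, and then applies it to the unknown and a truncation of it. Andreianov, Canc\`es and Moussa \cite{acm} combine that product theorem with Young measures to treat monotone graphs.

\item[(b)] \emph{Moving domains}\\
Fujita and Sauer \cite{fujita} approximate the domain by finite unions of cylinders. Moussa mollifies in space and projects onto solenoidal fields in shrunken domains. He controls the error by normal traces and uniform Poincar\'e constants, and then estimates time translations. The abstract theorem of Muha and \v{C}ani\'c \cite{muha} asks for common test spaces at nearby times and for a uniform Ehrling inequality. Alphonse, Caetano, Djurdjevac and Elliott \cite{alphonse} transport the problem to a fixed Bochner space. Each of these arguments compares the function spaces at different times quantitatively. We also mention that Neustupa \cite{neustupa} constructed weak Navier-Stokes solutions, with Dirichlet conditions, in continuously varying domains without any smoothness.

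\item[(c)] \emph{Hopf's method}\\
On a fixed domain, Hopf \cite{hopf} obtained strong convergence from the convergence of finitely many Fourier coefficients, by means of an inequality of Friedrichs. Miyakawa and Teramoto \cite{miyakawa} adapted his method to smoothly moving domains. For a fixed compact embedding $V\subset H$, Rakotoson and Temam \cite{rakotoson} showed that weak convergence in $\Ld^2(0,T;V)$ improves to strong convergence in $\Ld^2(0,T;H)$, given equi-integrability and weak convergence in $H$ at almost every time. See also Rossi and Savar\'e \cite{rossi}.
\end{itemize}

Our proofs belong to group (c). We borrow the finite-rank inequality from Friedrichs and Hopf, the principle of arguing at almost every time from Rakotoson and Temam, and the idea of a truncation uniformly close to the identity from Moussa. What we add is the way they are combined. In particular, on a moving domain the test fields in Friedrichs' inequality, and their number, may be chosen for each time with no uniformity or even measurability. We have not met this argument in the literature on moving domains.

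\subsection{Notations}\label{subsec:not}

Vector fields are in boldface, and we use the same symbols for spaces of scalar and of vector-valued functions. The scalar product and norm of $\Ld^2$ \emph{in the space variable} are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$. The Lebesgue measure of a set $A$ is $|A|$. We write $\D(O)$ for the smooth functions with compact support in an open set $O$, and $\Dd(O)$ for the fields in $\D(O)$ whose divergence in $\xx$ vanishes. For a compact interval $I$, the space $\mathscr{M}(I;\Hh^{-m}(\Omega))$ is the dual of $\mathscr{C}^0(I;\Hh^m_0(\Omega))$.

Besides Lebesgue's differentiation theorem and elementary properties of Sobolev functions, the proofs use three classical facts. Here $O\subset\R^d$ is a bounded Lipschitz open set.
\begin{itemize}
\item[(F1)] \emph{Rellich.} The embedding $\Hh^1(O)\subset\Ld^2(O)$ is compact.
\item[(F2)] \emph{Helly.} For a bounded interval $I$, the embedding $\mathrm{BV}(I)\subset\Ld^2(I)$ is compact.
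\item[(F3)] \emph{Helmholtz} \cite[Ch.~I, Theorem 1.4]{temam}. The orthogonal complement of $\Dd(O)$ in $\Ld^2(O)$ is $\{\nabla p: p\in\Hh^1(O)\}$.
\end{itemize}

\subsection{Main results}

We state the two theorems under the hypotheses that our proofs use. The remark following each statement checks that it contains the corresponding theorem of \cite{moussa}, whose results we number as in the arXiv version.

\begin{theorem}\label{thm:deg}
Let $I$ be a compact interval and $\Omega\subset\R^d$ a bounded Lipschitz open set. Let $\Phi\in\mathscr{C}^1(\R)$ satisfy
\begin{equation}\label{eq:omega}
\omega(\delta):=\big|\{z\in\R: |\Phi'(z)|<\delta\}\big|\longrightarrow 0\qquad\text{as }\delta\to0^+.
\end{equation}
Let $(a_n)_n$ be bounded in $\Ld^2(I\times\Omega)$, each $\nabla_\xx a_n$ being locally integrable. Suppose that $(\nabla_\xx\Phi(a_n))_n$ is bounded in $\Ld^2(I\times\Omega)$ and that $(\partial_t a_n)_n$ is bounded in $\mathscr{M}(I;\Hh^{-m}(\Omega))$ for some $m$. Then $(a_n)_n$ is relatively compact in $\Ld^2(I\times\Omega)$.
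\end{theorem}

\begin{rmk}
In \cite[Theorem 1]{moussa}, $a_n\in\mathrm{W}^{1,1}_{\mathrm{loc}}$, the function $\Phi'$ has finitely many zeros, and $|\Phi'|$ stays away from $0$ at infinity. The sets in \eqref{eq:omega} are then bounded for small $\delta$ and decrease to a finite set, so \eqref{eq:omega} holds.
\end{rmk}

For the second theorem, $(a,b)$ is a bounded interval and $\Oh$ is an \emph{open} subset of $(a,b)\times\R^d$. We assume that for almost every $t$ the section
\[
\Omega^t:=\{\xx\in\R^d:(t,\xx)\in\Oh\}
\]
is a bounded Lipschitz open set.

\begin{theorem}\label{thm:mov}
Let $(\uu_n)_n$ be a sequence of vector fields in $\Ld^2(\R\times\R^d)$ with the following properties.
\begin{itemize}
\item[\rm(i)] Each $\uu_n$ vanishes outside $\Oh$, and $\mathrm{div}_\xx\,\uu_n=0$ in $\D'(\R\times\R^d)$.
\item[\rm(ii)] $(\uu_n)_n$ is bounded in $\Ld^\infty(\R;\Ld^2(\R^d))$, and the gradients $\nabla_\xx\uu_n$, taken in $\D'(\Oh)$, are bounded in $\Ld^2(\Oh)$.
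\item[\rm(iii)] There are constants $C$ and $N$ such that, for all $n$ and all $\ppsi\in\Dd(\Oh)$,
\[
\Big|\int_{\Oh}\uu_n\cdot\partial_t\ppsi\Big|\le C\sum_{|\alpha|\le N}\|\partial_\xx^\alpha\ppsi\|_{\Ld^2(\Oh)}.
\]
\end{itemize}
Then $(\uu_n)_n$ is relatively compact in $\Ld^2(\Oh)$.
\end{theorem}

\begin{rmk}
In \cite[Theorem 2]{moussa} the hypotheses on $(\uu_n)_n$ are the same, and $\Omega^t=\mathcal{A}_t(\Omega)$. There $\Omega$ is a bounded connected Lipschitz domain, and the $\mathcal{A}_t$ are $\mathscr{C}^1$-diffeomorphisms of $\R^d$ depending continuously on $t\in[a,b]$ in the $\mathscr{C}^1$ topology. The map $(t,\xx)\mapsto(t,\mathcal{A}_t(\xx))$ is continuous and injective, so $\Oh$ is open by invariance of domain. Each $\Omega^t$ is bounded and Lipschitz, because $\mathscr{C}^1$-diffeomorphisms preserve this class \cite[Section 4]{hmt}. Theorem \ref{thm:mov} therefore applies. It also allows the sections to change topology and their Lipschitz constants to be unbounded in time.
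\end{rmk}

\subsection{Structure of the paper}

Section \ref{sec:fri} proves Friedrichs' inequality. Sections \ref{sec:deg} and \ref{sec:mov}, which can be read independently of each other, deduce Theorems \ref{thm:deg} and \ref{thm:mov} from it. Subsection \ref{subsec:trace} extends the second proof to non-zero normal traces and is not needed for either theorem.

\section{Friedrichs' inequality}\label{sec:fri}

\begin{lem}\label{lem:fri}
Let $O\subset\R^d$ be a bounded Lipschitz open set, $E$ a linear subspace of $\Ld^2(O)$ with closure $\overline{E}$, and $\ep>0$. There is a finite orthonormal family $e_1,\dots,e_k\in E$ such that the projection $Pv:=\sum_j\langle v,e_j\rangle e_j$ satisfies
\[
\|v-Pv\|_2\le\ep\|v\|_{\Hh^1(O)}\qquad\text{for all }v\in\overline{E}\cap\Hh^1(O).
\]
\end{lem}

\begin{proof}
By (F1), the set $\{v\in\overline{E}\cap\Hh^1(O):\|v\|_{\Hh^1(O)}\le1\}$ is totally bounded in $\Ld^2(O)$. It is thus covered by finitely many balls of radius $\ep$, whose centres may be taken in $E$ by density. Choose an orthonormal basis of the span of these centres. Then $Pv$ is the point of this span nearest to $v$, and the inequality follows by homogeneity.
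\end{proof}

\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

The functions $a_n$ are uniformly close to functions $b_n$ with bounded gradients. We use $b_n$ only to see that $a_n$ is close to its finite-rank projection, so no information on $\partial_t b_n$ is required.

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Fix $\delta>0$ with $\omega(\delta)<\infty$ and set
\[
\beta(z):=\int_0^z\min\big(1,|\Phi'(s)|/\delta\big)\dd s,\qquad b_n:=\beta(a_n).
\]
The function $\beta$ is $\mathscr{C}^1$, with $0\le\beta'\le1$ and $\beta'=1$ outside a set of measure $\omega(\delta)$. Hence
\[
|a_n-b_n|\le\omega(\delta),\qquad |b_n|\le|a_n|,\qquad
|\nabla_\xx b_n|=\beta'(a_n)|\nabla_\xx a_n|\le\delta^{-1}|\nabla_\xx\Phi(a_n)|.
\]
(The identity $\nabla_\xx\Phi(a_n)=\Phi'(a_n)\nabla_\xx a_n$ holds even for unbounded $\Phi'$, by the one-dimensional chain rule on almost every line.) So $(b_n)_n$ is bounded in $\Ld^2(I;\Hh^1(\Omega))$, say by $M_\delta>0$.

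Apply Lemma \ref{lem:fri} with $O=\Omega$, $E=\D(\Omega)$ and $\ep=\delta/M_\delta$, and let $P$ act in the variable $\xx$. Since $\mathrm{Id}-P$ has norm at most $1$, we have, in the norm of $\Ld^2(I\times\Omega)$,
\begin{equation}\label{eq:tail}
\|a_n-Pa_n\|\le\|a_n-b_n\|+\|b_n-Pb_n\|\le|I\times\Omega|^{1/2}\omega(\delta)+\delta .
\end{equation}

For each $j$, the functions $t\mapsto\langle a_n(t),e_j\rangle$ are bounded in $\Ld^2(I)$. Their derivatives are bounded measures, as one sees by testing $\partial_ta_n$ against $\theta(t)e_j(\xx)$. By (F2) these functions are relatively compact in $\Ld^2(I)$, so $(Pa_n)_n$ is relatively compact in $\Ld^2(I\times\Omega)$. The right-hand side of \eqref{eq:tail} is independent of $n$ and tends to $0$ with $\delta$. Therefore $(a_n)_n$ is totally bounded.
\end{proof}

\section{Proof of Theorem \ref{thm:mov}}\label{sec:mov}

\subsection{One time at a time}

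A field compactly supported in $\Omega^t$ remains an admissible test field for times near $t$, because $\Oh$ is open. This is the only link between different sections that we need.

\begin{proof}[Proof of Theorem \ref{thm:mov}]
The sequence is bounded in $\Ld^2(\R\times\R^d)$, so after extraction it converges weakly to some $\uu$. We show that $\ww_n:=\uu_n-\uu$ tends to $0$ strongly. Conditions (i)--(iii) pass to weak limits, so $(\ww_n)_n$ satisfies them with doubled constants.

\medskip\noindent\emph{Step 1. Choice of the times.}
By Fubini's theorem and Lebesgue's differentiation theorem for $\Ld^2(\R^d)$-valued functions, almost every $t\in(a,b)$ has the following properties: $\Omega^t$ is bounded and Lipschitz and, for all $n$,
\begin{itemize}
\item $\ww_n(t)$ belongs to $\Hh^1(\Omega^t)$, with gradient $(\nabla_\xx\ww_n)(t)$;
\item $\ww_n(t)$ vanishes outside $\Omega^t$ and is divergence-free in $\R^d$;
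\item $\frac1h\int_t^{t+h}\ww_n(s)\dd s\to\ww_n(t)$ in $\Ld^2(\R^d)$ as $h\to0^+$.
\end{itemize}
Call such a time \emph{good}. At a good time, $\int_{\Omega^t}\ww_n(t)\cdot\nabla p=0$ for every $p\in\D(\R^d)$, hence by density for every $p\in\Hh^1(\Omega^t)$. By (F3),
\begin{equation}\label{eq:closure}
\ww_n(t)\text{ lies in the closure of }\Dd(\Omega^t)\text{ in }\Ld^2(\Omega^t).
\end{equation}

\medskip\noindent\emph{Step 2. Convergence of the coefficients.}
We claim that
\begin{equation}\label{eq:coef}
\langle\ww_n(t),\ee\rangle\longrightarrow0\qquad\text{for every good $t$ and every }\ee\in\Dd(\Omega^t).
\end{equation}
Since $\Oh$ is open, there is an open interval $J\ni t$ with $J\times\operatorname{supp}\ee\subset\Oh$. Put $g_n(s):=\langle\ww_n(s),\ee\rangle$. Taking $\ppsi=\theta(s)\ee(\xx)$ in (iii), with $\theta\in\D(J)$, gives $\|g_n'\|_{\Ld^2(J)}\le K$ with $K$ independent of $n$. Thus $g_n$ has a $\frac12$-H\"older representative on $J$, with constant $K$. The third property in Step 1 shows that this representative takes the value $g_n(t)$ at $t$. For small $h>0$ we therefore have
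\[
|g_n(t)|\le\Big|\frac1h\int_t^{t+h}g_n(s)\dd s\Big|+K\sqrt h .
\]
For fixed $h$, the integral tends to $0$ because $\ww_n\rightharpoonup0$. Letting $n\to\infty$ and then $h\to0$ proves \eqref{eq:coef}.

\medskip\noindent\emph{Step 3. Dominated convergence.}
Fix $\ep>0$ and consider the measurable functions
\[
R_n(t):=\Big(\|\ww_n(t)\|_2^2-\ep^2\|\ww_n(t)\|_{\Hh^1(\Omega^t)}^2\Big)^+ .
\]
For a good $t$, apply Lemma \ref{lem:fri} with $O=\Omega^t$ and $E=\Dd(\Omega^t)$. It provides fields $\ee_1,\dots,\ee_k\in\Dd(\Omega^t)$ which depend on $t$ and $\ep$, but not on $n$. By \eqref{eq:closure}, Pythagoras' theorem and \eqref{eq:coef},
\begin{equation}\label{eq:R}
R_n(t)\le\sum_{j=1}^k\langle\ww_n(t),\ee_j\rangle^2\longrightarrow0 .
\end{equation}
Moreover $0\le R_n(t)\le\|\ww_n(t)\|_2^2$, which by (ii) is bounded independently of $n$ and of almost every $t$. Dominated convergence gives $\int_a^bR_n\to0$. Finally,
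\[
\|\ww_n\|_{\Ld^2(\Oh)}^2\le\int_a^bR_n(t)\dd t+\ep^2\int_a^b\|\ww_n(t)\|_{\Hh^1(\Omega^t)}^2\dd t,
\]
and by (ii) the last integral is at most a constant $M$ independent of $n$ and $\ep$. Hence $\limsup_n\|\ww_n\|_{\Ld^2(\Oh)}^2\le M\ep^2$ for every $\ep>0$.
\end{proof}

\begin{rmk}
The fields $\ee_j$ do not enter the definition of $R_n$, and \eqref{eq:R} is never integrated. This is why we need no control on how $k$, the $\ee_j$, $J$ or $K$ depend on $t$.
\end{rmk}

\subsection{Non-zero normal traces}\label{subsec:trace}

The same argument gives Moussa's extension to non-homogeneous boundary data \cite[Corollary 2]{moussa}. For $\vv\in\Ld^2(\Omega^t)$ and $\uu\in\Ld^2(\Oh)$, set
\[
\nu_t(\vv):=\sup_{\|p\|_{\Hh^1(\Omega^t)}\le1}\int_{\Omega^t}\vv\cdot\nabla p,
\qquad
\mathcal{N}(\uu):=\Big(\int_a^b\nu_t(\uu(t))^2\dd t\Big)^{1/2}.
\]
The integrand is measurable, since the supremum can be computed by normalizing a fixed countable dense subset of $\Hh^1(\R^d)$. Clearly $\mathcal{N}$ is a seminorm bounded by the norm of $\Ld^2(\Oh)$. If $\vv$ is divergence-free in $\Omega^t$, then $\nu_t(\vv)$ is the $\Hh^{-1/2}(\partial\Omega^t)$ norm of its normal trace. So $\mathcal{N}$ is the norm on normal traces used in \cite{moussa}.

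\begin{coro}
Let the fields $\uu_n$ be divergence-free in $\Oh$, and suppose that their extensions by zero satisfy {\rm(ii)} and {\rm(iii)}. If $(\uu_n)_n$ is totally bounded for $\mathcal{N}$, then it is relatively compact in $\Ld^2(\Oh)$.
\end{coro}

\begin{proof}
Extract a subsequence which converges weakly to some $\uu$ and is Cauchy for $\mathcal{N}$, and put $\ww_n:=\uu_n-\uu$. By weak lower semicontinuity,
\[
\mathcal{N}(\ww_n)\le\liminf_{l\to\infty}\mathcal{N}(\uu_n-\uu_l)\longrightarrow0 .
\]
After a further extraction, $\nu_t(\ww_n(t))\to0$ for almost every $t$. In the definition of good times, let this property replace the second one. Step 2 is unaffected, and it remains to find a substitute for \eqref{eq:R}.

Fix a good $t$, and let $\Pi$ be the orthogonal projection of $\Ld^2(\Omega^t)$ onto the closure of $\Dd(\Omega^t)$. Let $\vv\in\Hh^1(\Omega^t)$. By (F3), $\vv-\Pi\vv=\nabla p$, where $p$ may be chosen with zero mean on each of the finitely many components of $\Omega^t$. As in \cite[Lemma 2]{moussa}, Poincar\'e's inequality gives
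\[
\|\nabla p\|_2^2=\langle\vv,\nabla p\rangle\le C_t\,\nu_t(\vv)\|\nabla p\|_2,
\qquad\text{so}\qquad \|\vv-\Pi\vv\|_2\le C_t\,\nu_t(\vv).
\]
The image under $\Pi$ of the unit ball of $\Hh^1(\Omega^t)$ is totally bounded in $\Ld^2(\Omega^t)$. Covering it as in the proof of Lemma \ref{lem:fri}, we obtain orthonormal fields $\ee_1,\dots,\ee_k\in\Dd(\Omega^t)$ with $\|\Pi\vv-P\vv\|_2\le\ep\|\vv\|_{\Hh^1(\Omega^t)}$ for all such $\vv$. By Pythagoras' theorem,
\[
R_n(t)\le\sum_{j=1}^k\langle\ww_n(t),\ee_j\rangle^2+C_t^2\,\nu_t(\ww_n(t))^2\longrightarrow0,
\]
and the rest of Step 3 applies unchanged.
\end{proof}

\end{document}
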